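\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isometric hyperbolic polynomials]{Isoparametric submanifolds and isometric hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a complete hyperbolic polynomial on a real vector space $V$, and let $\lambda$ be its eigenvalue map. We determine when $p$ is isometric in the sense of Bauschke, G\"uler, Lewis and Sendov, which solves a problem stated by Gowda. This happens exactly when the squared lengths of the gradients of the eigenvalues add up to the dimension of the span of $\lambda(V)$. We also list all such polynomials. They are built from Lorentz quadrics, Euclidean Jordan algebras, singular values, and isoparametric hypersurfaces in spheres. The same method shows that if the hyperbolicity cone is self-dual for the Hessian of $-\log p$ at a single interior point, then it is a symmetric cone.
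\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the complete isometric hyperbolic polynomials. Hyperbolic polynomials give a notion of eigenvalue on vector spaces which need not consist of matrices. A real homogeneous polynomial $p$ of degree $m$ on a finite dimensional space $V$, with $p(e)=1$, is hyperbolic in the direction $e$ if
\[
p(te-x)=\prod_{i=1}^m\big(t-\lambda_i(x)\big),\qquad \lambda_1(x)\geq\dots\geq\lambda_m(x),
\]
with real roots for every $x\in V$. It is complete if $\lambda(x)=0$ only for $x=0$. In that case $\|x\|^2=\sum_i\lambda_i(x)^2$ defines a Euclidean norm on $V$.

\medskip

Bauschke, G\"uler, Lewis and Sendov \cite{BGLS} extended much of convex matrix analysis to this setting. Their duality results need a substitute for simultaneous diagonalization. They call $p$ \emph{isometric} if for all $y,z\in V$ there is $x\in V$ with
\begin{equation}\label{eq:isometric}
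\lambda(x)=\lambda(z),\qquad \lambda(x+y)=\lambda(x)+\lambda(y).
\end{equation}
Gowda \cite[Theorem 5.2]{Go} showed that a complete $p$ is isometric if and only if $(V,\R^m,\lambda)$ is a Fan--Theobald--von Neumann system. In such systems, linear optimization and projection under eigenvalue constraints reduce to problems in $\R^m$ \cite{Go,IL}. The standard examples come from Euclidean Jordan algebras and from singular values of matrices. The characterization of the isometric property is stated as an open problem in \cite[Section 5]{Go}, and the question comes up again in \cite[Section 3]{GJ}.

\medskip

Our purpose is to solve this problem, and we do so in two forms. The first is a differential criterion (Theorem \ref{thm:criterion}): a complete $p$ is isometric if and only if
\begin{equation}\label{eq:criterion}
\sum_{i=1}^m\|\nabla\lambda_i(x)\|^2=\dim\spn\lambda(V)
\end{equation}
on some nonempty open set. The left side is an explicit rational function of $x$. The second is a list of all solutions (Theorem \ref{thm:main}). There are four families: products of concentric Lorentz quadrics, powers of Jordan determinants, polynomials of singular value type, and polynomials attached to isoparametric hypersurfaces in spheres. The last family contains examples whose generic isospectral sets are connected but are not orbits of any orthogonal group.

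\medskip

Along the way we obtain a characterization of symmetric cones (Theorem \ref{thm:selfdual}). The cone $\{x:\lambda_m(x)\geq0\}$ is self-dual for the above Euclidean structure if and only if $p$ is a product of powers of the determinants of the simple ideals of a Euclidean Jordan algebra. Earlier characterizations use other hypotheses. The Koecher--Vinberg theorem \cite{FK} assumes that the cone is homogeneous. The classification of self-scaled barriers \cite{HG} imposes conditions on the Hessian at every interior point. Wei \cite[Theorem 11.1]{We} assumes that the multiplicative Legendre transform of an irreducible $p$ is a polynomial.

\medskip

The main idea is to read \eqref{eq:criterion} as a system of eikonal equations. Its characteristics are straight lines, and since $p$ is a polynomial they sweep out linear subspaces on which $p$ splits into linear factors. These subspaces are the normal spaces of the fibers of $\lambda$, and the fibers turn out to be isoparametric. For one function, the passage from an eikonal equation to isoparametric level sets is known from the theory of transnormal functions \cite{Wa}. The closest earlier results are those of Tkachev on the single equation $|\nabla F|^2=g^2|u|^{2g-2}$. He expressed its homogeneous polynomial solutions through Chebyshev and Cartan--M\"unzner polynomials \cite{Tk1}, and related the cubic solutions to Jordan algebras \cite{Tk2}. The use of Cartan subspaces in the convex analysis of eigenvalues goes back to Lewis \cite{Le}.

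\medskip

Section \ref{sec:iso} collects the facts on isoparametric submanifolds that we use. Section \ref{sec:local} contains the local theory of the eigenvalue map and the result on self-dual cones. It also states Theorem \ref{thm:sorting}, which describes the linear subspaces of $\R^m$ that are stable under sorting of coordinates. The proof of that theorem is combinatorial and is postponed to Section \ref{sec:proof}. In Section \ref{sec:global} we combine these tools to prove the criterion and the classification.

\medskip

We close the introduction with some comments and questions.
\begin{enumerate}
\item The proof of Proposition \ref{prop:frames} depends on $p$ being a polynomial. We make no claim about general Fan--Theobald--von Neumann systems.
\item The left side of \eqref{eq:criterion} never exceeds the right side. One may ask whether a small average gap forces $p$ to be close to a polynomial in our list, with bounds independent of the dimension.
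\item We have not examined semidefinite representations of the cones of the inhomogeneous examples in Remark \ref{rmk:fkm}.
\end{enumerate}

\section{Isoparametric submanifolds}\label{sec:iso}

Nothing in this section is new. Statements (I1)--(I5) are from Terng \cite{Te} and \cite[Chapter 6]{PT}, and (I6) is the theorem of Thorbergsson \cite{Th}.

Let $U$ be a Euclidean space, and let $M\subset U$ be a compact connected submanifold on which the norm is constant. We allow $M$ to be a point. It is called \emph{isoparametric} if its normal bundle is flat and its principal curvatures along every local parallel normal field are constant. Assume this, and fix $x\in M$. The normal space $\Sigma$ at $x$, regarded as a linear subspace of $U$, is called the \emph{section}. It contains $x$.
\begin{enumerate}
\item[(I1)] Parallel transport in the normal bundle does not depend on the path. It gives, for each $y\in M$, a linear isometry $\tau_y$ from $\Sigma$ onto the normal space at $y$, with $\tau_yx=y$.
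\item[(I2)] The points $z\in\Sigma$ for which $y\mapsto\tau_yz$ is not an immersion form a finite union of linear hyperplanes. The reflections in these hyperplanes generate a finite group $W_M$.
\item[(I3)] The sets $M_z=\{\tau_yz:y\in M\}$, called \emph{leaves}, form a partition of $U$, and $M_z\cap\Sigma=W_Mz$.
\item[(I4)] Every homogeneous $W_M$-invariant polynomial on $\Sigma$ has a unique extension to $U$ which is constant on leaves. This extension is a homogeneous polynomial of the same degree.
\item[(I5)] Suppose that $\Sigma=\Sigma_1\oplus\Sigma_2$ orthogonally and $W_M=W_1\times W_2$, with $W_j$ acting on $\Sigma_j$. Then $U=U_1\oplus U_2$ orthogonally and $M=M_1\times M_2$, where $M_j\subset U_j$ is isoparametric with section $\Sigma_j$ and group $W_j$. If $W_M$ is trivial, then $M$ is a point and $U=\Sigma$.
\item[(I6)] Suppose that $\dim\Sigma\geq3$ and that $W_M$ acts irreducibly. Then there is a noncompact real simple Lie algebra with Cartan decomposition $\mathfrak k\oplus\mathfrak p$ such that $U=\mathfrak p$, the leaves are the orbits of the connected isotropy group, $\Sigma$ is a Cartan subspace, and $W_M$ is the restricted Weyl group.
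\end{enumerate}
The references mostly assume that $M$ lies in no affine hyperplane. The general case follows by adding a Euclidean factor in which the leaves are points.

Suppose that $\dim\Sigma=2$ and that $W_M$ contains exactly $h\geq1$ reflections. Then $M$ is an isoparametric hypersurface of a sphere. Identify $\Sigma$ with $\C$ so that the real axis is a mirror of $W_M$. The extension $F$ of $\operatorname{Re}\zeta^h$ given by (I4) is the \emph{Cartan--M\"unzner polynomial} of $M$. By convention, a linear form of norm one on a Euclidean plane also counts as a Cartan--M\"unzner polynomial, with $h=1$. M\"unzner \cite{Mu} proved that $h\in\{1,2,3,4,6\}$. The classification of these hypersurfaces is surveyed in \cite{Ch}; our proofs do not use it.

\section{Eigenvalue maps and Jordan products}\label{sec:local}

From now on $p$ is a complete hyperbolic polynomial of degree $m\geq1$ on $V$, with $p(e)=1$. On $\R^m$ we use the standard inner product $w\cdot w'$ and norm $|w|$. We write $\one=(1,\dots,1)$, and $w^\downarrow$ for the decreasing rearrangement of $w$.

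\subsection{The eigenvalue map}

The map $\lambda$ is positively homogeneous, and
\[
\lambda(x+te)=\lambda(x)+t\one,\qquad \lambda_i(-x)=-\lambda_{m+1-i}(x).
\]
By Newton's identities, $\pi_k=\sum_i\lambda_i^k$ is a homogeneous polynomial of degree $k$. The form $\pi_2$ is the Hessian of $-\log p$ at $e$, and it is positive definite by completeness. We denote its inner product by $\langle\ ,\ \rangle$ and use it to define gradients. Expanding $\pi_2(x+te)$ gives $\langle e,x\rangle=\pi_1(x)$.

We need two known facts. The function $\lambda_m$ is concave \cite{Ga}, and by \cite[Proposition 4.4]{BGLS}
\begin{equation}\label{eq:fan}
\langle x,y\rangle\leq\lambda(x)\cdot\lambda(y).
\end{equation}
Since $\|x\|=|\lambda(x)|$, inequality \eqref{eq:fan} says that $|\lambda(x)-\lambda(y)|\leq\|x-y\|$.

Write $p=\prod_jq_j^{b_j}$, where the $q_j$ are distinct, irreducible over $\R$, and satisfy $q_j(e)=1$. Put $d=\sum_j\deg q_j$.

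\begin{definition}
A point of $V$ is \emph{regular} if it has $d$ distinct eigenvalues. The set of regular points is denoted by $V_\reg$.
\end{definition}

\begin{lemma}\label{lem:kappa}
The set $V_\reg$ is nonempty and Zariski open. On it $\lambda$ is real analytic, and
\[
\kappa(x)=\sum_{i=1}^m\|\nabla\lambda_i(x)\|^2
\]
is the restriction of a rational function. Suppose that $\lambda$ maps a neighborhood of $x\in V_\reg$ into a linear subspace $A\subset\R^m$. Then $\kappa(x)\leq\dim A$, with equality if and only if the adjoint of $d\lambda_x:V\to A$ is an isometric embedding.
\end{lemma}

\begin{proof}
For $u\in e^\perp$, the $q_j(te-u)$ are distinct monic irreducible polynomials in $t$ over the field of rational functions of $u$, by Gauss's lemma. Hence the discriminant in $t$ of $\prod_jq_j(te-x)$ is a nonzero polynomial in $x$, and $V_\reg$ is the complement of its zero set. Near a regular point each $\lambda_i$ is a simple root of a single $q_j(te-x)$, and it occurs $b_j$ times among the eigenvalues. It is therefore analytic, and implicit differentiation gives $\nabla\lambda_i(x)=(\nabla q_j/\partial_eq_j)(\lambda_i(x)e-x)$. Thus
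\begin{equation}\label{eq:kappa}
\kappa(x)=\sum_jb_j\sum_{t:\ q_j(te-x)=0}\frac{\|\nabla q_j\|^2}{(\partial_eq_j)^2}(te-x).
\end{equation}
Each inner sum is symmetric in the roots, so it is rational in $x$.

Finally, $\kappa(x)$ is the sum of the squares of the $\dim A$ singular values of the adjoint of $d\lambda_x$. Each of them is at most one, because $\lambda$ is $1$-Lipschitz.
\end{proof}

\subsection{Sorting subspaces}

\begin{definition}
A linear subspace $E\subset\R^m$ is a \emph{sorting subspace} if $\one\in E$ and $w^\downarrow\in E$ for all $w\in E$. Put $E_0=E\cap\one^\perp$. The \emph{weights} of $E$ are the vectors $\mu_1,\dots,\mu_m\in E_0$ such that $w_i=\mu_i\cdot w$ for all $w\in E_0$. Its \emph{mirrors} are the hyperplanes $\{w_i=w_j\}$ of $E_0$, for $\mu_i\neq\mu_j$.
\end{definition}

The weights span $E_0$. We shall see that they form a configuration of the following kind.

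\begin{definition}\label{dfn:admissible}
A nonempty finite multiset $\Omega$ spanning a Euclidean space $\Sigma$ is \emph{admissible} in each of the following cases. All polytopes are centered at the origin, and $a\geq0$, $b\geq1$ are integers.
\begin{enumerate}
\item $\dim\Sigma\leq1$ and $\Omega=-\Omega$.
\item $\dim\Sigma\geq2$, and $\Omega$ consists of the vertices of a regular simplex, each taken $b$ times.
\item $\dim\Sigma=2$, and $\Omega$ consists of the vertices of a regular $g$-gon, $g\geq3$, each taken $b$ times, and of the origin taken $a$ times. Here $a=0$ if $g$ is odd.
\item $\dim\Sigma\geq2$, and $\Omega$ consists of the vertices of a regular cross-polytope, each taken $b$ times, and of the origin taken $a$ times.
\end{enumerate}
\end{definition}

In every case the elements of $\Omega$ add up to zero, and the symmetry group of $\Omega$ is a finite reflection group. The difference of two distinct elements is normal to a mirror of this group. Consequently the linear forms $\langle\mu,\cdot\rangle$, $\mu\in\Omega$, are totally ordered on each closed chamber.

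\begin{theorem}\label{thm:sorting}
Let $E$ be a sorting subspace.
\begin{enumerate}
\item The reflection in any mirror of $E$ preserves the multiset of weights.
\item The multiset of weights is admissible.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:proof}, without using any other result of the paper.

\subsection{Local frames}

The next proposition produces the analogue of the space of matrices which are diagonal in a given basis.

\begin{proposition}\label{prop:frames}
Let $O\subset V_\reg$ be open and nonempty, and let $A\subset\R^m$ be a linear subspace containing $\lambda(O)$. Assume that $\kappa=\dim A$ on $O$. For $w\in A$ and $x\in O$, put $f_w=w\cdot\lambda$ and $J_xw=\nabla f_w(x)$, and let $H_w$ be the Hessian operator of $f_w$ at $x$.
\begin{enumerate}
\item $J_x:A\to V$ is a linear isometric embedding, and $x=J_x\lambda(x)$.
\item $\lambda(J_xw)=w^\downarrow$ for every $w\in A$.
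\item Suppose that $z=J_xc$ lies in $O$, and that $\sigma$ is a permutation with $w^\downarrow=\sigma w$ for all $w\in A$ near $c$. Then $\sigma A=A$ and $J_z\sigma=J_x$. In particular $J_z=J_x$ when $c$ is near $\lambda(x)$.
\item The operators $H_w$, $w\in A$, vanish on $J_xA$ and commute with one another.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $J_x$ is the adjoint of $d\lambda_x$, so it is isometric by Lemma \ref{lem:kappa}. Thus $d\lambda_xJ_x=\mathrm{id}_A$, and $\lambda:O\to A$ is a submersion. Differentiating $\|x\|^2=|\lambda(x)|^2$ gives $x=J_x\lambda(x)$.

(2) The function $\|\nabla f_w\|^2=|w|^2$ is constant on $O$, so $H_w\nabla f_w=0$. The integral curve of $\nabla f_w$ through $x$ therefore has zero acceleration, and equals $x+sJ_xw$ for small $s$. Along this curve $\lambda$ has derivative $w$. Hence
\[
p\big(te-J_x(\lambda(x)+sw)\big)=\prod_i\big(t-\lambda_i(x)-sw_i\big)
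\]
for small $s$. Both sides are polynomials in $s$, so we may take $s=1$. The vector $\lambda(x)+w$ is an arbitrary element of $A$, and (2) follows.

(3) We have $\lambda(J_xw)=\sigma w$ for $w$ near $c$, so $d\lambda_zJ_x=\sigma|_A$. This shows that $\sigma A=A$, and that $\langle J_z\sigma w,J_xw\rangle=|w|^2$ for all $w\in A$. Both vectors in this inner product have length $|w|$, so they are equal. The set $\lambda(O)$ is open in $A$ and consists of decreasing vectors, so near $\lambda(x)$ we can take $\sigma=\mathrm{id}$.

(4) By (3), $\nabla f_w$ is constant on a neighborhood of $x$ in $J_xA$. So $H_w$ vanishes on $J_xA$. This holds at each point of $O$, which means that $H_w\nabla f_{w'}=0$ on $O$ for all $w,w'\in A$. One more differentiation gives
\[
D^3f_w(\nabla f_{w'},v,v')+\langle H_wH_{w'}v,v'\rangle=0,\qquad v,v'\in V.
\]
The first term is symmetric in $v$ and $v'$. Hence $H_wH_{w'}$ is self-adjoint, and the self-adjoint operators $H_w$ and $H_{w'}$ commute.
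\end{proof}

\subsection{A Jordan product}

A Euclidean Jordan algebra is a commutative unital algebra with an inner product such that the multiplication operators $L_x$ are self-adjoint and $[L_x,L_{x\circ x}]=0$. We use the following facts from \cite[Chapter III]{FK}. Such an algebra is a direct sum of simple ideals $V_j$. On $V_j$, an inner product for which all $L_x$ are self-adjoint is a multiple of the trace form. Every element is a linear combination of the idempotents of a Jordan frame, and each of these idempotents lies in one $V_j$. We write $\det_j$ and $\tr_j$ for the determinant and trace of the component in $V_j$.

\begin{proposition}\label{prop:jordan}
In the situation of Proposition \ref{prop:frames}, assume that $A$ is closed under coordinatewise multiplication. Then $V$ has the structure of a Euclidean Jordan algebra with unit $e$, and $p=\prod_j\det_j^{\beta_j}$ for some positive integers $\beta_j$.
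\end{proposition}

\begin{proof}
Define a product by $\langle x\circ y,z\rangle=\frac16D^3\pi_3(x,y,z)$. It is commutative and its multiplication operators are self-adjoint. For $z\in O$ we have
\[
z\circ z=\tfrac13\nabla\pi_3(z)=\sum_i\lambda_i(z)^2\nabla\lambda_i(z)=J_z\big(\lambda(z)^2\big).
\]
Let $y\in O$ and take $z=J_yw$ with $w$ near $\lambda(y)$. Proposition \ref{prop:frames} gives $J_yw\circ J_yw=J_y(w^2)$. This is a polynomial identity in $w$, so by polarization
\begin{equation}\label{eq:hom}
J_yw\circ J_yw'=J_y(ww'),\qquad w,w'\in A.
\end{equation}

Fix $x\in O$ and put $c=\lambda(x)$. By \eqref{eq:hom}, $J_xA$ is an associative subalgebra containing $x$. So $L_x$ and $L_{x\circ x}$ preserve it and commute on it. Its orthogonal complement $T$ is the tangent space at $x$ of the fiber $\lambda^{-1}(c)$, and every $H_w$ preserves $T$. For $y\in O$ in this fiber we have $y=J_yc$ and $y\circ J_yw=J_y(cw)$. Differentiate both identities at $x$ in a direction $v\in T$:
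\[
v=H_cv,\qquad J_xw\circ v+x\circ H_wv=H_{cw}v.
\]
Taking $w=c$ and then $w=c^2$, we find that on $T$
\[
L_x=\tfrac12H_{c^2},\qquad L_{x\circ x}=H_{c^3}-\tfrac12H_{c^2}^2 .
\]
These operators commute by Proposition \ref{prop:frames}(4). So $[L_x,L_{x\circ x}]=0$ for $x\in O$.

Next, $\one=d\lambda_x(e)$ lies in $A$, and $J_x\one=\nabla\pi_1=e$. By \eqref{eq:hom}, $e\circ x=x$ and $\langle e,x^k\rangle=\one\cdot c^k=\pi_k(x)$ for $x\in O$. All these identities are polynomial in $x$, so they hold on $V$. Thus $V$ is a Euclidean Jordan algebra with unit $e$.

There are real numbers $\beta_j>0$ with $\langle e,x\rangle=\sum_j\beta_j\tr_jx$. Then $\pi_k(x)=\sum_j\beta_j\tr_j(x^k)$ for all $k$. A finitely supported measure on $\R$ is determined by its moments. Hence the multiplicity of a number in $\lambda(x)$ is the sum over $j$ of $\beta_j$ times its multiplicity as an eigenvalue of the component in $V_j$. Taking a primitive idempotent of $V_j$ for $x$ shows that $\beta_j$ is an integer, and the formula for $p$ follows.
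\end{proof}

Let $\Lambda=\{x:\lambda_m(x)\geq0\}$ be the closed hyperbolicity cone, and let $\Lambda^*$ be its dual for $\langle\ ,\ \rangle$. For a function, a star denotes the Fenchel conjugate.

\begin{theorem}\label{thm:selfdual}
The following are equivalent for a complete hyperbolic polynomial $p$.
\begin{enumerate}
\item $V$ is a Euclidean Jordan algebra with unit $e$, and $p=\prod_j\det_j^{\beta_j}$ with positive integers $\beta_j$.
\item $(f\circ\lambda)^*=f^*\circ\lambda$ for every permutation invariant convex function $f:\R^m\to\R\cup\{+\infty\}$.
\item $\Lambda^*=\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). This is the usual argument. By \eqref{eq:fan} we have $(f\circ\lambda)^*\leq f^*\circ\lambda$. Given $y$, choose a Jordan frame whose span contains $y$. Divide the $m$ coordinates into blocks, one block of size $\beta_j$ for each idempotent of the frame lying in $V_j$. Let $A$ be the space of vectors constant on blocks. The frame defines an isometric embedding $J:A\to V$ with $\lambda(Jw)=w^\downarrow$, and $y=J\eta$ for some $\eta\in A$. The projection $\bar w$ onto $A$ of any $w\in\R^m$ is an average of permutations of $w$. Therefore $\langle J\bar w,y\rangle-f(\lambda(J\bar w))\geq w\cdot\eta-f(w)$, and $(f\circ\lambda)^*(y)\geq f^*(\eta)=f^*(\lambda(y))$.

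(2)$\Rightarrow$(3). Let $f$ be $0$ on $\R_{\geq0}^m$ and $+\infty$ elsewhere. Then (2) reads $-\Lambda^*=-\Lambda$.

(3)$\Rightarrow$(1). Let $x$ be regular, let $b$ be the multiplicity of $\lambda_m(x)$, and put $y=\nabla\lambda_m(x)$. We claim that
\begin{equation}\label{eq:normal}
b\|y\|^2=1,\qquad \langle\nabla\lambda_i(x),y\rangle=0\quad(i\leq m-b).
\end{equation}
After translating $x$ along $e$ we may assume that $\lambda_m(x)=0$. Then $\langle y,x\rangle=0$ by homogeneity, and $\pi_1(y)=\langle y,e\rangle=1$. Concavity gives $\lambda_m(z)\leq\langle y,z\rangle$ for all $z$, so $y\in\Lambda^*=\Lambda$. Applying \eqref{eq:fan} to $x$ and $-y$, we get
\[
\sum_i\lambda_i(x)\lambda_{m+1-i}(y)\leq0.
\]
All terms are nonnegative, and $\lambda_i(x)>0$ for $i\leq m-b$. So $y$ has at most $b$ nonzero eigenvalues. Their sum is one, whence $b\|y\|^2\geq1$. On the other hand,
\[
\|y\|^2\geq|d\lambda_x(y)|^2=b\|y\|^4+\sum_{i\leq m-b}\langle\nabla\lambda_i(x),y\rangle^2 .
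\]
These two inequalities prove \eqref{eq:normal}.

Fix an irreducible factor $q_j$. We show that $\lambda_m(x)$ is a root of $q_j(te-x)$ for some regular $x$. The sum of the roots of $q_j(te-x)$ is a linear form $\langle v,x\rangle$, with $\langle v,e\rangle=\deg q_j\neq0$. If our assertion were false, \eqref{eq:normal} would give $\langle v,\nabla\lambda_m\rangle=0$ on $V_\reg$. A line through a regular point contains only finitely many nonregular points, so $\lambda_m$ would be constant on every such line in the direction $v$. By continuity $\lambda_m(\pm v)=\lambda_m(0)=0$. Then $\lambda(v)=0$, contrary to completeness.

So $\lambda_m(x)$ is a root of $q_j(te-x)$ for all $x$ in some nonempty open subset of $V_\reg$. By \eqref{eq:normal}, the polynomial $R_j=b_j\|\nabla q_j\|^2-(\partial_eq_j)^2$ vanishes at $\lambda_m(x)e-x$ for these $x$. The resultant in $t$ of $q_j(te-u)$ and $R_j(te-u)$ then vanishes on an open subset of $e^\perp$, hence identically. As $q_j$ is irreducible, it divides $R_j$.

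Now \eqref{eq:kappa} gives $\kappa=d$ on $V_\reg$. Let $O$ be a small ball around a regular point $x$, and let $A$ consist of the $w\in\R^m$ such that $w_i=w_k$ whenever $\lambda_i(x)=\lambda_k(x)$. This space has dimension $d$, contains $\lambda(O)$, and is closed under multiplication. Proposition \ref{prop:jordan} gives (1).
\end{proof}

\begin{remark}
In case (1), $\Lambda$ is the cone of squares, so it is a symmetric cone. Every interior point of $\Lambda$ can play the role of $e$ \cite{Ga}, so self-duality for the Hessian of $-\log p$ at any one interior point is enough. The choice of inner product matters. The cone over a regular pentagon is a hyperbolicity cone and is self-dual for a suitable inner product, but it is not symmetric.
\end{remark}

\section{Classification of isometric polynomials}\label{sec:global}

We now return to condition \eqref{eq:isometric}. Put
\[
E=\spn\lambda(V),\qquad U=e^\perp,\qquad \chi(t,u)=p(te-u)\quad(u\in U).
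\]
The polynomial $\chi$ determines $p$. The classification has three parts:
\begin{enumerate}
\item a differential criterion,
\item the geometry of the fibers of $\lambda$,
\item the list of polynomials.
\end{enumerate}
The first part shows that Proposition \ref{prop:frames} applies on all of $V_\reg$ with $A=E$, and that $E$ is a sorting subspace. In the second we prove that a component of a regular fiber is isoparametric, and that its group preserves the weights of $E$. This group can be smaller than the symmetry group of the weights, because the fiber can be disconnected. In the third we go through the admissible multisets and the reflection groups preserving them.

\subsection{A differential criterion}

\begin{theorem}\label{thm:criterion}
A complete hyperbolic polynomial is isometric if and only if $\kappa=\dim E$ on some nonempty open subset of $V_\reg$. In that case $\kappa=\dim E$ on all of $V_\reg$, and $E$ is a sorting subspace.
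\end{theorem}

\begin{proof}
Suppose that $p$ is isometric. By \eqref{eq:isometric}, the cone $\lambda(V)$ is convex, so it has nonempty interior in $E$. The regular points which $\lambda$ maps into this interior form a nonempty open set. Let $x$ be one of them, and let $w\in E$ be small. There is $y\in V$ with $\lambda(y)=\lambda(x)+w$ and $\lambda(x+y)=\lambda(x)+\lambda(y)$. Taking norms gives $\langle x,y\rangle=\lambda(x)\cdot\lambda(y)$, hence $\|y-x\|=|w|$. A $1$-Lipschitz map into a Euclidean space which preserves the distance between two points is affine on the segment joining them. So $d\lambda_x(y-x)=w$, and
\[
|w|^2=\langle y-x,(d\lambda_x)^*w\rangle\leq|w|\,\|(d\lambda_x)^*w\|\leq|w|^2 .
\]
Thus $(d\lambda_x)^*$ is isometric on $E$, and $\kappa(x)=\dim E$ by Lemma \ref{lem:kappa}.

Conversely, suppose that $\kappa=\dim E$ on a nonempty open set. Since $\kappa$ is rational, the equality holds on $V_\reg$. We may therefore apply Proposition \ref{prop:frames} with $O=V_\reg$ and $A=E$. For regular $y$ and arbitrary $z$, the point $x=J_y\lambda(z)$ satisfies \eqref{eq:isometric}, by parts (1) and (2) of that proposition. These points all have norm $\|z\|$, so a solution for arbitrary $y$ is obtained by passing to a limit. Finally, $\one=\lambda(e)\in E$, and $w^\downarrow=\lambda(J_yw)\in E$ for all $w\in E$.
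\end{proof}

\subsection{Fibers of the eigenvalue map}

\begin{proposition}\label{prop:fibers}
Let $p$ be isometric. There are an isoparametric submanifold $M\subset U$ with section $\Sigma$, and a $W_M$-invariant admissible multiset $\Omega$ in $\Sigma$, such that $\chi(t,\cdot)$ is constant on the leaves and
\[
\chi(t,z)=\prod_{\mu\in\Omega}\big(t-\langle\mu,z\rangle\big),\qquad z\in\Sigma .
\]
\end{proposition}

\begin{proof}
We use Proposition \ref{prop:frames} with $O=V_\reg$ and $A=E$. Since $J_y\one=e$, each $J_y$ maps $E_0$ into $U$.

The vectors of $E_0$ lying on no mirror are those with the largest number of distinct coordinates. This number is $d$, because $\lambda(V_\reg)$ is open in $E$. So for $w\in E_0$, the point $J_yw$ is regular exactly when $w$ lies on no mirror.

Choose a regular point $x\in U$ and put $c=\lambda(x)\in E_0$. The fiber $\lambda^{-1}(c)$ consists of regular points and lies in a sphere of $U$. It is thus a compact submanifold. Let $M$ be its component through $x$. The normal space of $M$ in $U$ at a point $y$ is $J_yE_0$. For $w\in E_0$, the derivative of the normal field $y\mapsto J_yw$ in a tangent direction $v$ is $H_wv$, where $H_w$ is taken at $y$. This vector is tangent to $M$, since $H_w$ is self-adjoint and vanishes on $J_yE$. So these normal fields are parallel, the normal bundle is flat, and the shape operators are the $-H_w$.

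Consider the map
\[
\varphi_w:M\to U,\qquad \varphi_w(y)=y+J_yw=J_y(c+w),
\]
whose differential is $\mathrm{id}+H_w$. Suppose that $c+w$ lies on no mirror. Then $\varphi_w$ takes values in $V_\reg$, and on a neighborhood of $c+w$ in $E$ sorting is given by a fixed permutation $\sigma$. By Proposition \ref{prop:frames}(3), $J_{\varphi_w(y)}\sigma c=J_yc=y$. So $\varphi_w$ has the smooth left inverse $z\mapsto J_z\sigma c$, and it is an immersion.

Now let $w\in E_0$ be arbitrary, and let $\eta\neq0$ be an eigenvalue of $H_w$ on $T_yM$. Then $\varphi_{-w/\eta}$ is not an immersion, so $c-w/\eta$ lies on a mirror. Since $c$ lies on no mirror, this confines $\eta$ to a finite set independent of $y$. The eigenvalues depend continuously on $y$ and $M$ is connected, so they are constant. Hence $M$ is isoparametric.

Identify $\Sigma=J_xE_0$ with $E_0$ by means of $J_x$. Then $\tau_y=J_y$. Let $\Omega$ be the multiset of weights of $E$, which is admissible by Theorem \ref{thm:sorting}(2). We have shown that the hyperplanes in (I2) are contained in the union of the mirrors, so each of them is a mirror. By Theorem \ref{thm:sorting}(1), $W_M$ preserves $\Omega$. The assertions about $\chi$ follow from $\lambda(J_yw)=w^\downarrow$.
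\end{proof}

\subsection{The list of polynomials}

We first give a way to recognize isometric polynomials.

\begin{lemma}\label{lem:converse}
Let $\Omega$ be an admissible multiset in $\Sigma$, and let $p$ be a homogeneous polynomial on a space $\R e\oplus U$. Assume that every element of $U$ lies in the image of a linear map $\iota:\Sigma\to U$ such that
\[
p(te-\iota w)=\prod_{\mu\in\Omega}\big(t-\langle\mu,w\rangle\big)\qquad\text{for all }w\in\Sigma .
\]
Then $p$ is hyperbolic in the direction $e$, complete, and isometric.
\end{lemma}

\begin{proof}
The eigenvalues of $se+\iota w$ are the real numbers $s+\langle\mu,w\rangle$. Since $\Omega$ spans $\Sigma$ and has sum zero, they all vanish only if $s=0$ and $w=0$. Let $y=se+\iota w$ and $z=s'e+\iota'w'$. Choose a symmetry $\sigma$ of $\Omega$ such that $w$ and $\sigma w'$ lie in a common closed chamber. The forms $\langle\mu,\cdot\rangle$ are totally ordered on that chamber, so $x=s'e+\iota\sigma w'$ satisfies \eqref{eq:isometric}.
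\end{proof}

We next define the building blocks. Let $T_g$ be the Chebyshev polynomial, so that $T_g(\cos\theta)=\cos g\theta$. Let $F$ be a Cartan--M\"unzner polynomial of degree $h$ on a Euclidean space. For a multiple $g\geq3$ of $h$ and a sign $\varepsilon=\pm1$, set
\begin{equation}\label{eq:Q}
Q_{g,\varepsilon,F}(t,u)=2^{1-g}|u|^g\left(T_g\Big(\frac t{|u|}\Big)-\varepsilon\,T_{g/h}\Big(\frac{F(u)}{|u|^h}\Big)\right).
\end{equation}
This is a homogeneous polynomial, because $T_k$ has the parity of $k$. At the point $\rho e^{i\theta}$ of the section $\C$ it equals
\begin{equation}\label{eq:polygon}
2^{1-g}\rho^g\big(T_g(t/\rho)-\varepsilon\cos g\theta\big)=\prod_{e^{ig\phi}=\varepsilon}\big(t-\rho\cos(\theta-\phi)\big),
\end{equation}
where $\phi$ is taken modulo $2\pi$.

\begin{definition}\label{dfn:block}
A \emph{singular value block} is a polynomial $P(t,u)$ of one of the following types.
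\begin{enumerate}
\item[(a)] $P=t^2-|u|^2$, with $u$ in a nonzero Euclidean space.
\item[(b)] $P=Q_{4,\varepsilon,F}$, with $F$ of degree $1$, $2$ or $4$.
\item[(c)] $P=\prod_i(t^2-w_i^2)$, where $u$ lies in a nonzero Euclidean Jordan algebra and the $w_i$ are its eigenvalues.
\item[(d)] $u\in\mathfrak p$, where $\mathfrak k\oplus\mathfrak p$ is a real simple Lie algebra whose restricted Weyl group has type $B_k$ or $D_k$, $k\geq3$. Here $P$ is the invariant extension of $\prod_{i=1}^k(t^2-w_i^2)$, and the $w_i$ are coordinates on a Cartan subspace in which the Weyl group has its standard form.
\end{enumerate}
\end{definition}

By the tables in \cite[Chapter X]{He}, the Lie algebras in (d) are $\mathfrak{so}(k,l)$, $\mathfrak{su}(k,l)$ and $\mathfrak{sp}(k,l)$ with $l\geq k$; $\mathfrak{sp}(2k,\R)$ and $\mathfrak{sp}(2k,\C)$; $\mathfrak{so}(l,\C)$ and $\mathfrak{so}^*(2l)$ with $l\in\{2k,2k+1\}$; and, for $k=3$, also $\mathfrak{sl}(4,\mathbb H)$ and $\mathfrak e_{7(-25)}$. The first three give the singular values of real, complex and quaternionic $k\times l$ matrices.

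We can now state the main theorem.

\begin{theorem}\label{thm:main}
A complete hyperbolic polynomial $p$, with $p(e)=1$, is isometric if and only if it belongs to one of the following families. Here $V=\R e\oplus U$, $|\cdot|$ is a Euclidean norm on $U$, and $a\geq0$, $b\geq1$ are integers.
\begin{enumerate}
\item[(L)] $p(te-u)=t^a\prod_j(t^2-c_j|u|^2)$, with constants $c_j>0$.
\item[(J)] $p=\det^b$, where $V$ is a Euclidean Jordan algebra with unit $e$.
\item[(D)] $p(te-u)=t^aQ_{g,\varepsilon,F}(t,u)^b$, where $a=0$ if $g$ is odd.
\item[(S)] $U=U_1\oplus\dots\oplus U_l$ and $p(te-u)=t^a\prod_jP_j(t,u_j)^b$, where each $P_j$ is a singular value block on $U_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each family satisfies the hypothesis of Lemma \ref{lem:converse}. For (L), let $\iota$ parametrize a line through the given vector by arc length; the case $U=0$ is trivial. For (J), use the trace zero part of the span of a Jordan frame. For (D), use the maps $\tau_y$ together with (I3) and \eqref{eq:polygon}; if $U$ is a plane, use the identity. For (S), each block has maps $\iota_j:\R^{k_j}\to U_j$ of one of these kinds, whose images cover $U_j$ and which pull $P_j$ back to $\prod_i(t^2-w_i^2)$. Their direct sums have the required property, with $\Omega$ a cross-polytope.

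Conversely, let $p$ be isometric, and take $M$, $\Sigma$ and $\Omega$ from Proposition \ref{prop:fibers}. By (I3), the polynomial $\chi$ is determined by its restriction to $\Sigma$ and by being constant on leaves. There are four cases, as in Definition \ref{dfn:admissible}.

\smallskip
\noindent{\bf Case (1).} Here $\chi=t^a\prod_j(t^2-c_j\|z\|^2)$ on $\Sigma$. The norm is constant on leaves, so $p$ is in family (L).

\smallskip
\noindent{\bf Case (2).} Let $n=\dim\Sigma$. The space $E$ has dimension $n+1$, and exactly $n+1$ of its coordinate functions are distinct. So $E$ is the space of all vectors constant on certain $n+1$ blocks of size $b$, and it is closed under multiplication. By Theorem \ref{thm:criterion} and Proposition \ref{prop:jordan}, $p=\prod_j\det_j^{\beta_j}$. Every eigenvalue of a regular point has multiplicity $b$, so all $\beta_j$ equal $b$. Thus $p$ is in family (J).

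\smallskip
In the two remaining cases, rescale the norm of $U$ so that the nonzero linear forms given by $\Omega$ have norm one.

\smallskip
\noindent{\bf Case (3).} The group $W_M$ is a reflection subgroup of the dihedral group of order $2g$. If it is nontrivial, the number $h$ of its reflections divides $g$. Identify $\Sigma$ with $\C$ as in Section \ref{sec:iso}, and let $F$ be the Cartan--M\"unzner polynomial. If $W_M$ is trivial, then $U=\Sigma$; take any axis of symmetry of the polygon as real axis, and put $F=\operatorname{Re}\zeta$. In both situations the polygon is symmetric about the real axis. Its vertices are therefore the solutions of $\zeta^g=\varepsilon$ for some sign $\varepsilon$. By \eqref{eq:polygon}, $\chi=t^aQ_{g,\varepsilon,F}^b$ on $\Sigma$, and hence on $U$. Thus $p$ is in family (D).

\smallskip
\noindent{\bf Case (4).} In suitable orthonormal coordinates on $\Sigma$ we have $\chi=t^a\prod_{i=1}^n(t^2-w_i^2)^b$, and $W_M$ is generated by reflections in hyperplanes $w_i=0$ and $w_i=\pm w_{i'}$. Join $i$ to $i'$ when $W_M$ contains a reflection of the second kind. Then $W_M$ is a product of groups, one for each component of this graph. Consider a component with $k$ vertices. After changing signs of coordinates along a spanning tree, its group contains the symmetric group $S_k$. That group is therefore $S_k$, or of type $D_k$, or of type $B_k$.

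By (I5) there is a corresponding decomposition $U=\bigoplus_jU_j$, and $\chi=t^a\prod_jP_j^b$, where $P_j$ is the extension to $U_j$ of the product of the $t^2-w_i^2$ over the $j$-th component. We identify $P_j$. If $k=1$, it is of type (a). If $k=2$, it is of type (b), by the argument of Case (3) with $g=4$. If $k\geq3$ and the group has type $B_k$ or $D_k$, then it is irreducible, and $P_j$ is of type (d) by (I6).

Suppose finally that $k\geq3$ and the group is $S_k$. By (I5), $U_j=\R e_j\oplus U_j'$, where $e_j=(1,\dots,1)\in\R^k$ and the section of $U_j'$ consists of the vectors with sum zero. Let $p_j$ be the extension of $w_1\cdots w_k$ to $U_j$. Lemma \ref{lem:converse}, applied to a simplex, shows that $p_j$ is hyperbolic in the direction $e_j$, complete and isometric. Its eigenvalues on the section are the $w_i$, so the range of its eigenvalue map spans $\R^k$. By the argument of Case (2), $p_j$ is the determinant of a Euclidean Jordan algebra on $U_j$. Hence $P_j$ is of type (c), and $p$ is in family (S).
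\end{proof}

\begin{remark}
The families overlap in low rank. The proof shows that only (L) is needed when $\dim E\leq2$, only (D) when $\dim E=3$, and only (J) and (S) when $\dim E\geq4$. Thorbergsson's theorem enters only in the identification of the blocks of type (d). Theorems \ref{thm:selfdual} and \ref{thm:criterion} do not use Section \ref{sec:iso} at all.
\end{remark}

\begin{remark}\label{rmk:fkm}
Let $\gamma_0,\dots,\gamma_l$ be anticommuting symmetric orthogonal matrices of size $2N$, with $l\geq1$ and $N>l+1$. Ferus, Karcher and M\"unzner \cite{FKM} showed that $F=|u|^4-2\sum_i(u\cdot\gamma_iu)^2$ is a Cartan--M\"unzner polynomial, and that its hypersurfaces are inhomogeneous for infinitely many choices of the data. By Theorem \ref{thm:main}, the quartic
\[
Q_{4,1,F}(t,u)=t^4-|u|^2t^2+\frac14\sum_{i=0}^l(u\cdot\gamma_iu)^2
\]
is isometric. The regular fibers of its eigenvalue map in $U$ are these hypersurfaces. So the isometric property need not come from an orthogonal group action, even when the regular fibers are connected.
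\end{remark}

\section{Proof of Theorem \ref{thm:sorting}}\label{sec:proof}

Let $E$ be a sorting subspace and put $n=\dim E_0$. There is nothing to prove if $n=0$, so let $n\geq1$. In Step I we construct a reflection group and show that, for $n\geq2$, the nonzero weights form a single orbit. In Step II we determine this orbit.

\subsection{Step I}

Let $W$ be the group of restrictions to $E_0$ of those coordinate permutations which preserve $E_0$. The weights are the orthogonal projections onto $E_0$ of the standard basis vectors, so $W$ preserves their multiset. It therefore permutes the mirrors, and also the chambers, by which we mean the components of the complement of the mirrors.

On any chamber, sorting is given by one permutation. This permutation maps an open subset of $E_0$ into $E_0$, so it defines an element of $W$. A chamber is determined by the signs of the $w_i-w_j$, so only one chamber $C$ consists of decreasing vectors. Thus $W$ is transitive on chambers. A permutation which sends a decreasing vector to a decreasing vector fixes that vector. Hence the action on chambers is simply transitive. For the same reason, the element which maps a chamber adjacent to $C$ onto $C$ fixes their common facet pointwise, so it is the reflection in that facet. Every mirror bounds some chamber, so $W$ contains the reflection in every mirror. This proves part (1) of the theorem. For $n=1$ it also proves part (2).

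The subgroup generated by these reflections is transitive on chambers, so it equals $W$. A vector of $E_0$ fixed by $W$ lies on all mirrors, so its coordinates are equal and it is zero. Hence every orbit of $W$ has sum zero. By the theory of finite reflection groups \cite[Chapter 1]{Hu}, $C$ has $n$ walls, and the reflections in them generate $W$. We call these reflections simple.

Order the distinct weights by their values on $C$. This is a total order, and it has the following property.
\begin{itemize}
\item[$(*)$] If $\mu>\nu>\mu'$ are weights and a simple reflection exchanges $\mu$ and $\mu'$, then $\nu$ lies in the open segment from $\mu$ to $\mu'$. In particular $|\nu|<|\mu|$.
\end{itemize}
Indeed, $\mu$ and $\mu'$ agree on the corresponding facet of $C$, so $\nu$ agrees with them there. Hence $\nu$ lies on the line through $\mu$ and $\mu'$, and the inequalities place it between them.

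Let $\nu_1>\dots>\nu_k$ be any orbit of weights. By $(*)$, a simple reflection either fixes $\nu_i$ or sends it to $\nu_{i\pm1}$. Since the simple reflections generate $W$, each pair $\nu_i,\nu_{i+1}$ is exchanged by a simple reflection $\alpha_i$. This reflection is unique, as its mirror is $(\nu_i-\nu_{i+1})^\perp$.

From now on let $X=\{\nu_1>\dots>\nu_k\}$ be an orbit of weights of maximal length. Let $X'$ be any other orbit of weights. By $(*)$ and the preceding paragraph applied to $X'$, no element of $X$ lies between two consecutive elements of $X'$ in the order. Both orbits have sum zero, so $X'$ cannot lie entirely above or entirely below $X$. Therefore all of $X'$ lies between $\nu_i$ and $\nu_{i+1}$ for some $i$. By $(*)$, $X'$ is contained in the segment from $\nu_i$ to $\nu_{i+1}$. This segment then contains the barycenter $0$ of $X'$, so
\begin{equation}\label{eq:antipodal}
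\nu_{i+1}=-\nu_i,\qquad X'\subset\R\nu_i .
\end{equation}
It follows that every weight lies in the span of $X$, so $X$ spans $E_0$. If $X'\neq\{0\}$, the line $\R\nu_i=\spn X'$ is $W$-invariant. It then contains $X$, and $n=1$.

Hence for $n\geq2$ the nonzero weights are the elements of $X$, and they all have the same multiplicity. By \eqref{eq:antipodal}, zero can be a weight only if $X$ contains two opposite vectors.

\subsection{Step II}

Let $n\geq2$. The weight $\nu_1$ is fixed by every simple reflection except $\alpha_1$. If $n=2$, then $W$ is dihedral of some order $2g$, and $\nu_1$ lies on a mirror. So $X$ is the vertex set of a regular $g$-gon, and $g\geq3$ because $X$ spans the plane.

Let $n\geq3$, and consider the word $\alpha_1\alpha_2\cdots\alpha_{k-1}$. Consecutive letters are distinct. Every simple reflection occurs, because no reflection fixes all of the spanning set $X$. For distinct simple reflections $s$ and $s'$, let $o(s,s')$ be the order of $ss'$. By an $(s,s')$-run we mean a maximal nonempty string of consecutive letters from $\{s,s'\}$.

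The weights joined by such a run form an orbit of the dihedral group generated by $s$ and $s'$. The first of these weights is fixed by exactly one of $s$ and $s'$, so the orbit has $o(s,s')$ elements. Therefore
\begin{equation}\label{eq:run}
\text{every $(s,s')$-run has length } o(s,s')-1 .
\end{equation}
If $o(s,s')=2$, the two letters are never adjacent. If $o(s,s')\geq3$, every occurrence of $s$ is adjacent to an occurrence of $s'$. In other words, the letters adjacent to any given occurrence of $s$ are exactly the neighbors of $s$ in the Coxeter graph of $W$.

Consequently this graph is connected, its vertices have degree at most two, and $\alpha_1$ has degree one. So it is a path $s_1,\dots,s_n$ with $s_1=\alpha_1$. The word is a walk on this path which can neither turn back nor stop at an inner vertex. It thus begins with $s_1s_2\cdots s_n$. Since $n\geq3$, the initial string $s_1s_2$ is a run, and \eqref{eq:run} rules out the string $s_2s_1s_2$. So the walk cannot turn back at $s_1$, and the word is
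\[
s_1s_2\cdots s_n\qquad\text{or}\qquad s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1 .
\]
By \eqref{eq:run}, all $o(s_i,s_{i+1})$ equal $3$, except that $o(s_{n-1},s_n)=4$ for the second word. Hence $W$ has type $A_n$ or $B_n$, respectively. The nonzero vector $\nu_1$ is fixed by $s_2,\dots,s_n$. Its orbit $X$ is therefore the vertex set of a regular simplex in the first case, and of a regular cross-polytope in the second.

A regular simplex of dimension at least two has no pair of opposite vertices, and neither does a regular polygon with an odd number of sides. By Step I, zero is not a weight in these cases. So the multiset of weights is admissible, and Theorem \ref{thm:sorting} is proved. \qed

\end{document}
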